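\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}

\title{Pivotal vertices for crossings of the two-dimensional discrete GFF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pivotal vertices for the event that the discrete Gaussian free field (GFF) on a rectangle of size $N$ in $\Z^2$, with alternating boundary condition, has a positive horizontal crossing. We show that a pivotal vertex exists with probability $(\sqrt{\pi/2}+o(1))\,p_N'/\log N$. Here $p_N'$ is the derivative of the crossing probability with respect to the height, and it is of order one. When pivotal vertices exist, there are of order $\log N$ of them, and their weighted number is asymptotically exponential. They gather at one macroscopic point, whose law is given by the Laplacian of the covariance between the field and the crossing event.\\
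\noindent\textbf{Keywords.} Gaussian free field, crossing event, pivotal vertex, height gap, harmonic measure.
\end{abstract}

\section{Introduction}

This paper concerns the vertices that decide a crossing event in level-set percolation of the GFF on $\Z^2$. For the metric graph GFF on a rectangle of size $N$, Ding, Wirth and Wu \cite{DWW} bounded the probability that a closed pivotal edge exists by $C/\sqrt{\log N}$. They named as a more important problem the study of pivotal vertices of the discrete GFF and of their relation to the continuum field. We find the first-order asymptotics in the discrete model. Some notation is needed to state them.

Fix $a>0$ and an open rectangle $\mathcal R$ with sides parallel to the axes. Let $V=N\mathcal R\cap\Z^2$, let $\partial V$ be its outermost layer, and let $V^o=V\setminus\partial V$. A function $f$ on $\overline{\mathcal R}$ is identified with $v\mapsto f(v/N)$. Write
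\[
\cE(f,g)=\sum_{\{x,y\}:\,x\sim y}(f_x-f_y)(g_x-g_y),\qquad \cE(f)=\cE(f,f),\qquad \cL f(x)=\sum_{y\sim x}(f_x-f_y).
\]
The GFF with given boundary values has density proportional to $e^{-\cE(\phi)/2}$. We take the \emph{alternating boundary condition}: $\phi=a$ on the left and right sides of $V$, and $\phi=-a$ on the top and bottom. This is the model of \cite{DWW}, where the mesh is $\delta=1/N$ and the field is $2\phi$. Let $\cA$ be the event that a nearest-neighbor path of positive vertices joins the first column of $V^o$ to the last, and set
\[
p_N'=\frac{d}{dh}\Big|_{h=0}\PP(\phi+h\in\cA),\qquad \lambda=\sqrt{\pi/8},\qquad n=\log N .
\]
A vertex $v\in V^o$ is \emph{pivotal} if changing the sign of $\phi_v$ changes $\one_\cA$. Let $\cP^+$ and $\cP^-$ be the sets of positive and negative pivotal vertices. At most one of them is non-empty.

\begin{theorem}\label{thm:main}
There are $c,C>0$, depending on $a$ and $\mathcal R$, such that $p_N'$, $\E|\cP^+|$ and $\E|\cP^-|$ lie in $[c,C]$ for large $N$. As $N\to\infty$,
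\[
\PP(\cP^\pm\neq\emptyset)=(\lambda+o(1))\frac{p_N'}{\log N},\qquad\text{and hence}\qquad
\PP(\text{a pivotal vertex exists})=\Big(\sqrt{\frac\pi2}+o(1)\Big)\frac{p_N'}{\log N}.
\]
\end{theorem}

Next we describe the pivotal set. Let $q_v$ be the conditional density of $|\phi_v|$ at $0$, given the sign of $\phi_v$ and all other values. It is the rate at which $v$ changes sign when the level moves. Set
\[
\mu_N(v)=\cL\big[\operatorname{Cov}(\phi(\cdot),\one_\cA)\big](v)=\E[\one_\cA\,\cL\phi(v)],\qquad v\in V^o .
\]
Gaussian integration by parts in the variable $\phi_v$ gives
\begin{equation}\label{eq:russo}
\mu_N(v)=\E[q_v;\,v\in\cP^+]=\E[q_v;\,v\in\cP^-],\qquad \mu_N(V^o)=p_N' .
\end{equation}

\begin{theorem}\label{thm:yaglom}
Let $\cP$ be $\cP^+$ or $\cP^-$, and condition on $\cP\ne\emptyset$. Then $\operatorname{diam}(\cP)/N\to0$ in probability, and $|\cP|/\log N$ is tight in $(0,\infty)$. If $v_1$ is any element of $\cP$, $f$ is continuous on $\overline{\mathcal R}$, and $s\ge0$, then
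\[
\E\Big[f(v_1)\,\one\Big\{\sum_{v\in\cP}q_v>s\log N\Big\}\ \Big|\ \cP\neq\emptyset\Big]=e^{-\lambda s}\,\frac{\mu_N(f)}{p_N'}+o(1).
\]
\end{theorem}

These are the analogs of the theorems of Kolmogorov and Yaglom for a critical branching process run for $\log N$ generations. They relate the pivotal vertices to the continuum GFF $\Phi$ in two ways. First, $2\lambda$ is the height gap across the level lines of $\Phi$ \cite{SS13}. Second, suppose $(\phi,\one_\cA)$ converges in law to $(\Phi,Y)$ along a subsequence. Then $\mu_N$ converges to $-\Delta\operatorname{Cov}(\Phi(\cdot),Y)$, which is therefore the limit law of the pivotal location, up to normalization.

The closest earlier results concern other models. For two $\mathrm{SLE}_4$ curves, the probability that both approach a given point was found by Zhan \cite{Zhan}. Up-to-constants four-arm estimates were proved for $\mathrm{CLE}_4$ in \cite{GNQ} and for the metric graph loop soup in \cite{BGNQ}. The exponent is $2$ in each case, the borderline value at which a first moment does not decide whether pivotal points exist. A similar borderline problem for $\mathrm{SLE}_4$ near a straight boundary was studied in \cite{SZ}. Pivotal edges on metric graphs in dimension at least three are treated in \cite{CD}. For the discrete GFF we are not aware of an earlier rate for $\PP(\cP^\pm\ne\emptyset)$.

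By planar duality, $\cP^-$ is the set of positive pivotal vertices for a vertical crossing of $-\phi$ in which diagonal steps are allowed. Our proofs apply to both adjacency relations, so we consider only $\cP=\cP^+$. All positive crossings visit $\cP$ in the same order, which we denote by $\prec$. Both theorems follow from the next two statements.

\begin{proposition}\label{prop:apriori}
Let $U_r$ be the set of vertices within distance $rN$ of $\partial V$. Then
\[
\mu_N(U_r)\le Cr^c,\qquad \limsup_{N\to\infty}\, n\,\PP(\cP\cap U_r\neq\emptyset)\le Cr^c .
\]
Moreover, $\mu_N(V^o)\geq c$ for large $N$, and $c\mu_N(v)\le\PP(v\in\cP)\le C\mu_N(v)$.
\end{proposition}

\begin{proposition}\label{prop:residual}
For $v\in\cP$, let $\xi_v$ be a function of $v$ and of the pairs $(w,q_w)$ with $w\prec v$, and suppose $\sum_{v\in\cP}|\xi_v|\le C$. Assume either that the $\xi_v$ depend only on the signs of $\phi$, or that $|\xi_v|\le Cq_{v^-}/n$, where $v^-$ is the predecessor of $v$. Then for every continuous $f$ on $\overline{\mathcal R}$,
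\[
\E\sum_{v\in\cP}\xi_v\Big(\sum_{w\succ v}f(w)q_w-\frac n\lambda f(v)\Big)\longrightarrow0 .
\]
\end{proposition}

In words, the expected weight that remains after a pivotal vertex is $n/\lambda$, whatever came before. Looking from the first pivotal vertex is borrowed from the proof of Kolmogorov's estimate by Lyons, Pemantle and Peres \cite{LPP}.

Section~\ref{sec:prelim} collects our tools. In Section~\ref{sec:flux} we express the remaining weight exactly as a flux between a positive and a negative path, and prove Proposition~\ref{prop:apriori}. This flux is roughly a height difference times a conductance. In Section~\ref{sec:gap} we show that the height difference is $2\lambda$ at most scales. This is a version of the height gap lemma of Schramm and Sheffield \cite{SS09}. Their setting treats the two signs symmetrically and ours does not, so we give a different proof, and we use no convergence to SLE. In Section~\ref{sec:lln} we show that the conductance is $(2/\pi+o(1))n$ and prove Proposition~\ref{prop:residual}. Granting the two propositions, we now prove the theorems. Let $v_1$ be the first pivotal vertex.

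\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:apriori} gives the first assertion, and also $\PP(\cP\ne\emptyset)\le C/n$. By Lemma~\ref{lem:border} below, $\max_{v\in\cP}q_v\le C\sqrt n$ outside an event of probability $N^{-10}$. So a single weight contributes $o(1)$ to each expectation here and in the next proof. Taking $\xi_v=\one\{v=v_1\}$ in Proposition~\ref{prop:residual} and using \eqref{eq:russo}, we get
\begin{equation}\label{eq:location}
\mu_N(f)=\frac n\lambda\,\E[f(v_1);\,\cP\neq\emptyset]+o(1).
\end{equation}
Now take $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yaglom}]
We may multiply $\xi_v$ by a continuous function of $v_1$. So, by approximation, Proposition~\ref{prop:residual} also holds with $f(w)=|w-v_1|/N$. With $\xi_v=\one\{v=v_1\}$ it gives $\E\sum_{w\in\cP}f(w)q_w\to0$. Now let $\xi$ select the first pivotal vertex at distance at least $\eps N$ from $v_1$. We find that such a vertex exists with probability $o(1/n)$. This proves the claim on the diameter.

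Let $Z=n^{-1}\sum_{v\in\cP}q_v$, and let $v(s)$ be the first $v$ with $\sum_{w\prec v}q_w\geq sn$. Fix a continuous $g>0$, and let $\PP^g$ be the probability measure proportional to $g(v_1)\one\{\cP\ne\emptyset\}\,d\PP$. Apply Proposition~\ref{prop:residual} with $f=1$, first to $\xi_v=g(v_1)\one\{v=v_1\}$ and then to $\xi_v=g(v_1)\int_{s_1}^{s_2}\one\{v(s)=v\}\,ds$. This gives
\[
\E^gZ\to\lambda^{-1},\qquad \int_{s_1}^{s_2}\big(\E^g(Z-s)^+-\lambda^{-1}\PP^g(Z>s)\big)\,ds\to0 .
\]
By Markov's inequality $\limsup_N\E^g(Z-s)^+\le C/s$, so $Z$ is uniformly integrable. For any limit law, $y(s)=\E(Z-s)^+$ solves $y'=-\lambda y$ with $y(0)=1/\lambda$. Hence the limit is exponential with rate $\lambda$. With \eqref{eq:location} this proves the formula.

Finally, $\E[|\cP|\mid\cP\neq\emptyset]\le Cn$. Given the signs, the mean of $nZ$ is at most $C|\cP|$ by Lemma~\ref{lem:border}. These two bounds give tightness of $|\cP|/n$ in $(0,\infty)$.
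\end{proof}

\subsection*{Further questions}
\begin{itemize}
\item We do not prove that $p_N'$ or $\mu_N$ converges. This is tied to the existence of a scaling limit for nearest-neighbor crossing probabilities.
\item We expect $|\cP|/\log N$ itself to be asymptotically exponential, with a mean that depends on the lattice. A proof would need a local limit of the field around a pivotal vertex.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\textit{Notation.} Distances are in the $\ell_\infty$ norm, $B(z,r)$ is a box, and $A(z;r,s)=B(z,s)\setminus B(z,r)$. We write $\sigma$ for the collection of signs of $\phi$, and $\|Y\|_\sigma=\E[Y^2\mid\sigma]^{1/2}$. Under $P_z$, the process $X$ is a simple random walk from $z$, independent of $\phi$. Constants $c,C$ may change from line to line and never depend on $N$ or on the scale.

One sign uses nearest-neighbor adjacency and the other also allows diagonal steps. Paths and clusters of a given sign are understood accordingly, and $\bar S$ denotes a cluster $S$ together with its adjacent vertices. The boundaries between clusters are drawn as disjoint simple curves, called \emph{interfaces}. An interface has a positive path on one side and a negative path on the other. The walk cannot cross a path of either kind without hitting it.

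\subsection{Random walk estimates}

Let $F$ be a set of vertices containing the boundary of the domain. An \emph{excursion} is a nearest-neighbor path with its endpoints in $F$ and its $k\ge0$ other vertices outside $F$. Its \emph{mass} is $4^{-k}$. Let $H(x,y)=H(y,x)$ be the total mass of excursions from $x$ to $y$. The harmonic extension of a function $g$ on $F$ has energy
\begin{equation}\label{eq:dtn}
\tfrac12\sum_{x,y\in F}H(x,y)(g_x-g_y)^2 .
\end{equation}
This formula and the facts below also hold in a subgraph that contains all edges at its vertices outside $F$.

\begin{itemize}
\item[(R1)] There is $\alpha\in(0,1/2]$ such that, if a path crosses $A(z;r,s)$, then the walk crosses this annulus without hitting the path with probability at most $C(r/s)^\alpha$.
\item[(R2)] The excursions of diameter at least $\eps r$ that meet a given box of radius $r$ have mass at most $C(\eps)$.
\item[(R3)] Suppose that for all $s\in[s_1,s_2]$ the contour $\partial B(z,s)$ contains an excursion from $F_1\subset F$ to $F\setminus F_1$. Then the excursions from $F_1\cap A(z;s_1/2,2s_2)$ to $F\setminus F_1$ have mass at least $\frac18\log(s_2/s_1)-C$.
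\end{itemize}
The first is the weak Beurling estimate. The mass in (R2) is bounded by the effective conductances of boundedly many annuli of fixed shape. For (R3), apply \eqref{eq:dtn} to $g=\chi\one_{F_1}$, where $\chi$ is a cutoff of bounded energy equal to $1$ on the contours. The energy is at most the mass in question plus $\cE(\chi)$, and the contour of radius $s$ contributes at least $1/(8s)$.

\subsection{Exploration martingales}

A \emph{stopping set} is a random set $F$ such that $\{F=F_0\}$ is determined by the signs on $F_0$. Given the field on $F$, the rest is a GFF whose mean is the harmonic extension $u_F$ of $\phi|_F$. We use the exploration martingales of \cite{DW,DWW} in exponential form.

\begin{lemma}\label{lem:mart}
Let $\phi$ be a GFF on $\Omega$ with mean $\bar\phi$, and let $g$ be a function on the outer boundary of $\Omega$ with harmonic extension $\bar g$. Let $F\subset\Omega$ be a stopping set, and let $H$ refer to $F\cup\Omega^c$. Put
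\[
Y=\sum_{x\notin\Omega,\,k\in F}g_xH(x,k)(\bar\phi_k-\phi_k),\qquad Q=\sum_{x\notin\Omega,\,k\in F}g_xH(x,k)\bar g_k .
\]
Then $\E\exp(\E[Y\mid\sigma]-Q/2)\le1$. Also $Q=\cE(g^F)-\cE(\bar g)\ge0$, where $g^F$ is the harmonic extension of $g$ with value $0$ on $F$.
\end{lemma}
\begin{proof}
The formula for $Q$ is a summation by parts. Extend $g$ by $0$ to $\Omega$ and let $\Lambda=\cE(g,\phi-\bar\phi)$. This is a centered Gaussian variable with variance $\cE(g)-\cE(\bar g)$. Given the field on $F$, it is Gaussian with mean $Y$ and variance $\cE(g)-\cE(g^F)$. Computing $\E e^\Lambda$ in both ways gives $\E e^{Y-Q/2}=1$. Now apply Jensen's inequality.
\end{proof}

\subsection{Entropic repulsion}

A \emph{border vertex} is an interior vertex within distance $2$ of the boundary or of a vertex of the opposite sign. Pivotal vertices and the sides of interfaces consist of border vertices. The next argument follows \cite{SS09,DL,DWW}.

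\begin{lemma}\label{lem:border}
For a GFF on a rectangle with bounded boundary values, every border vertex $x$ satisfies
\[
\E[e^{c\phi_x^2}+e^{cq_x^2}\mid\sigma]\le C,\qquad \PP(|\phi_x|\le\eps\mid\sigma)\le C\eps,\qquad \E[q_x\mid\sigma]\geq c .
\]
\end{lemma}
\begin{proof}
Let $w$ be $x$ or a neighbor of $x$, and let $y$ be a negative or boundary vertex within distance $3$ of $w$. Let $h=K(1+\mathfrak a(\cdot-y))$, where $\mathfrak a$ is the potential kernel. Let $\phi'$ be the GFF with values $h$ on the boundary and at $y$. A GFF conditioned to lie in given intervals is stochastically increasing in those intervals and in the boundary values \cite[Lemma 4.2]{DWW}. So $\phi$ given $\sigma$ is dominated by $\phi'$ conditioned to be positive.

At distance $d$ from $y$, the field $\phi'$ has mean at least $cK\log(2+d)$ and variance at most $C\log(2+d)$. For large $K$, a union bound shows that it is positive with probability at least $1/2$. Hence $\phi_w$ has a Gaussian upper tail given $\sigma$. The lower tail is symmetric.

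Let $m$ be the average of the neighbors of $x$. Given its sign and all other values, $|\phi_x|$ has density at most $C(1+|m|)$, and $q_x\geq ce^{-Cm^2}$. The remaining bounds follow.
\end{proof}

\subsection{Local events}

An event is \emph{$r$-local} if it is determined by the field in a box $B(z,r)$. Let $\PP_t$ be the law of the GFF on $B(z,2r)$ with constant boundary value $t$. The \emph{size} of an $r$-local event $E$ is $\sup_t\PP_t(E)$.

Suppose a harmonic function $h$ is within $K$ of $t$ on $B(z,3r/2)$. Cutting off $h-t$ gives a function of energy at most $CK^2$. By the Cameron--Martin formula, the laws on $B(z,r)$ of the fields with means $h$ and $t$ have mutual densities bounded in $L^2$ by $C(K)$. In a larger domain, the oscillation of the harmonic part on $B(z,3r/2)$ has uniform Gaussian tails. So an event of small size has uniformly small probability there, and a union of boundedly many such events has small size.

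The next lemma is a lattice form of near-independence across annuli; compare \cite{GM}.

\begin{lemma}\label{lem:scales}
For all $k,\theta,\Lambda>0$ there is $p>0$ with the following property. Consider a GFF on a rectangle whose boundary values have bounded oscillation, and $m$ consecutive values of $j$ with $B(v,2^{j+2})$ inside the rectangle. Let $E_j$ be determined by the field in $A(v;2^{j-k},2^j)$ and have size at most $p$. Then more than $\theta m$ of the $E_j$ occur with probability at most $Ce^{-\Lambda m}$.
\end{lemma}
\begin{proof}
Let $h_j$ be the harmonic extension of the field to $B(v,2^{j+1})$, and let $O_j$ be its oscillation on $B(v,3\cdot2^{j-1})$. Let $W_j$ be the oscillation of $h_j-h_{j+1}$ on the same box, with $W_j=O_j$ at the largest scale. The $W_j$ are independent with uniform Gaussian tails, and the gradient estimate gives $O_j\le C\sum_{i\ge j}2^{j-i}W_i$. So for large $K$, with probability $1-Ce^{-\Lambda m}$, at most $\theta m/2$ scales have $O_j>K$.

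On $\{O_j\le K\}$, the probability of $E_j$ given the field outside the interior of $B(v,2^{j+1})$ is at most $C(K)\sqrt p$. Apply Chernoff's bound in each residue class modulo $k+1$.
\end{proof}

\subsection{Circuits and shifts}\label{sec:shifts}

We use one consequence of the isomorphism theorem \cite{Lupu}, \cite[Propositions 2.4 and 2.5]{ALS}. A GFF with boundary values $g\geq0$ can be coupled with a Poisson process of excursions on which it is positive. An excursion from $x$ to $y$ has intensity $\frac12g_xg_y$ times its mass.

Suppose the boundary value is a constant $a'\neq0$ within distance $r$ of a point $x$ on a side of the rectangle. Near $x$, the Cameron--Martin formula compares the field with the one having boundary value $a'$ everywhere. Excursions forming a half-circuit around $x$ have mass at least $c$ in each dyadic annulus. Therefore
\begin{equation}\label{eq:half}
\PP\big(A(x;\rho,r)\text{ contains a half-circuit with the sign of }a'\big)\geq1-C(\rho/r)^c .
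\end{equation}

For $\rho\geq100$ and $b\in\lfloor\rho/10\rfloor\Z^2$, let $f_b$ be a cutoff of bounded energy, equal to $1$ on $B(b,2\rho)$ and to $0$ outside $B(b,3\rho)$. Call $b$ \emph{$K$-regular at scale $\rho$} if $|\cE(\phi,f_b)|\le K$ and $A(b;\rho,2\rho)$ contains two nearest-neighbor circuits around $b$, one with $\phi>-K$ and one with $\phi<K$. Excursions containing such a circuit have mass at least $c$. So the coupling gives the following, for fixed $r/\rho$.
\begin{itemize}
\item[(S1)] The $\PP_t$-probability that $B(z,r)$ contains paths of both signs with diameter at least $\rho$ tends to $0$ as $|t|\to\infty$. The event that it contains such paths and also a grid point that is not $K$-regular has size tending to $0$ as $K\to\infty$.
\end{itemize}
Let $P_+$ and $P_-$ be sets at distance at least $10\rho$ from each other. Their \emph{shift} is $f=K\sum^+f_b-K\sum^-f_b$, where $\sum^\pm$ runs over the grid points within $\rho$ of $P_\pm$. If these points are all $K$-regular, then in $\phi+f$ each is surrounded by a circuit of the corresponding sign. Chaining the outermost circuits gives the following.
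\begin{itemize}
\item[(S2)] In $\phi+f$, no negative path of diameter above $10\rho$ comes within $\rho/2$ of $P_+$. Every path in $P_-$ is followed within distance $4\rho$ by a negative path. If $P_-$ is connected, all negative paths of diameter above $10\rho$ that meet it lie in one cluster. The same holds with the signs exchanged.
\end{itemize}
Finally, let $f$ vanish on the boundary, with $\cE(f)\le K$, and let $E=\{|\cE(\phi,f)|\le K\}$. Integrating along the line $\phi+\mathbb Rf$ gives, with $C=C(K)$,
\begin{align}
\E[\Psi(\phi+f);E]&\le C\,\E\Psi(\phi) &&\text{if }\Psi\geq0,\label{eq:cm}\\
\E[\Psi(\phi+f)-\Psi(\phi-f);E]&\le C\,\E[\Psi(\phi)\,\cE(\phi,f)] &&\text{if $\Psi$ is increasing and }f\geq0.\label{eq:infl}
\end{align}

\section{The flux formula and a priori estimates}\label{sec:flux}

\subsection{The flux formula}

Fix $v\in V^o$. Let $S_v$ be the set of vertices joined to the first column by a positive path in $V^o\setminus\{v\}$. Let $\cI$ be the stopping set formed by $\bar S_v$, the first column, $v$ and $\partial V$. Let $O$ be the set of vertices joined to the last column in $V\setminus\cI$, using the adjacency of the positive sign. Given the field on $\cI$, the event $\{v\in\cP\}$ is increasing and depends only on the field in $O$. On this event, the pairs $(w,q_w)$ with $w\prec v$ are determined by the field on $\cI$, and the later pivotal vertices lie in $O$.

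Suppose $v\in\cP$. Consider the interface that separates $S_v$ and the left side from the right side when $v$ is counted as negative. Its negative side runs from the bottom to the top through $v$. Let $\eta$ be the part between the last visit to $v$ and the next visit to the top side. Let $\eta'$ be the corresponding part towards the bottom. Every vertex of $\cI$ with a neighbor in $O$ lies in $\eta\cup\eta'\cup\{v\}\cup\partial V$.

Let $\Gamma$ be the lowest positive crossing and $\gamma$ its part after $v$. The vertices on or below $\Gamma$, together with $\partial V$, form a stopping set. We denote its harmonic extension by $u_\Gamma$. Let $H$ refer to the union of the two stopping sets. For $f$ vanishing on $\partial V$, define
\[
D=u_\Gamma-u_{\cI},\qquad M_v=\sum_{x\in\gamma,\,k\in\eta}f(k)H(x,k)D(x).
\]
Define $M_v'$ in the same way from $\eta'$ and the highest crossing. Everything we prove about $M_v$ holds for $M_v'$ by symmetry.

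\begin{lemma}\label{lem:flux}
If $\xi$ is bounded and determined by the field on $\cI$, then
\[
\E\Big[\xi\sum_{w\succ v}f(w)q_w;\ v\in\cP\Big]=\E\big[\xi\,(M_v+M_v'+G_v);\ v\in\cP\big].
\]
Given the field on $\cI$, the variable $G_v$ is a centered Gaussian with variance at most $C(\cE(f)+\|f\|_\infty^2)$.
\end{lemma}
\begin{proof}
As in \eqref{eq:russo}, integration by parts in each $\phi_w$ with $w\in O$ replaces the sum on the left by $\sum_{w\in O}f(w)\cL\phi(w)$. Put $\phi^0=(\phi-u_\cI)\one_O$. Summation by parts gives
\[
\sum_{w\in O}f(w)\cL\phi(w)=\cE(f,\phi^0)+\sum_{k\in\cI}f(k)\sum_{w\sim k}\phi^0_w .
\]
Let $G_v$ be the first term on the right plus the term $k=v$. For $k\in\eta$, condition on the field on $\cI$ and on or below $\Gamma$. This determines $\xi$ and the event $\{v\in\cP\}$. Since $\eta$ lies above $\Gamma$, the conditional mean of $\sum_{w\sim k}\phi^0_w$ is $\sum_{x\in\gamma}H(k,x)\phi^0_x$. As $\phi^0=D$ on $\gamma$, these terms give $M_v$. The terms $k\in\eta'$ give $M_v'$ in the same way.
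\end{proof}

When $f$ and $\cE(f)$ are bounded, $\max_v|G_v|\le C\sqrt n$ outside an event of probability $N^{-10}$.

We record two bounds on $D$. By Lemma~\ref{lem:border}, $\|D(y)\|_\sigma\le C$ for $y\in\gamma\cup\eta$ and for $y\in O$ above $\Gamma$. Next, $D(x)=\phi_x-u_\cI(x)$ on $\gamma$, and $D(k)=u_\Gamma(k)-\phi_k$ on $\eta$. Only values on $\partial V\cup\{v\}$ enter these expressions with the wrong sign. By (R1), their harmonic measure is small when $|x-k|\le c\operatorname{dist}(x,\partial V)$ and $|x-v|\geq C$. So by Lemma~\ref{lem:border} and (R2), there is $c_1\in(0,1)$ such that
\begin{equation}\label{eq:Dpos}
\E[D(x)\mid\sigma]\geq c_1\quad\text{and}\quad\E[D(k)\mid\sigma]\geq c_1
\end{equation}
for all pairs $(x,k)\in\gamma\times\eta$ outside an exceptional set. For any box whose radius is comparable to its distance from $\partial V$, the exceptional pairs with an endpoint in the box have $H$-mass at most $C$.

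\subsection{Proof of Proposition~\ref{prop:apriori}}

The comparison of $\mu_N(v)$ with $\PP(v\in\cP)$ follows from \eqref{eq:russo} and Lemma~\ref{lem:border}. For the lower bound on $\mu_N(V^o)$, let $f$ be the shift for $P_+=V\setminus U_\eps$ and $P_-=\emptyset$, at scale $\eps N/100$. Take $\eps$ small and then $K$ large. By \eqref{eq:half} and (S2), with probability at least $1/2$ all the grid points involved are regular, $\phi+f\in\cA$, and $\phi-f\notin\cA$. Then \eqref{eq:infl} gives $\mu_N(f)\geq c$.

Call a set pivotal if changing the field in it can change $\one_\cA$. The upper bounds rest on two claims. First, for a corner $o$ of $V$,
\begin{equation}\label{eq:corner}
\PP\big(B(o,\rho)\text{ is pivotal}\big)\le C(\rho/N)^c .
\end{equation}
For the second, cover $V^o$ by Whitney boxes $B$, whose radii are a small multiple of their distance from $\partial V$. Let $f_B$ be a cutoff of bounded energy, equal to $1$ on $2B$ and supported in $3B$. Consider the boxes of radius about $r$ along the top side, at distance about $\rho\geq r$ from the nearest corner. Let $m$ be the number of those for which $\Gamma$ meets $3B$. We claim that
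\begin{equation}\label{eq:flat}
\E[m^4;\cA]\le C(r/\rho)^c .
\end{equation}

Assume these claims for now. The variable $\cE(\phi,f_B)$ is a centered Gaussian, independent of the field outside $3B$. Hence $\mu_N(f_B)=\E[\cE(\phi,f_B);\,\cA,\,3B\text{ pivotal}]$, and on this event $\Gamma$ meets $3B$. The maximum of $|\cE(\phi,f_B)|$ over the boxes above has $L^4$ norm at most $C\sqrt{\log(2\rho/r)}$. By H\"older's inequality, these boxes have total $\mu_N$-mass at most $C(r/\rho)^c(\rho/N)^c$. The bottom side is symmetric, and the other two sides are handled by duality, using $\cA^c$. Summing over dyadic $\rho$ and $r$ proves the bound on $\mu_N(U_r)$.

Now let $B$ have radius at least $\sqrt N$. Apply Lemma~\ref{lem:flux} with $f=f_B$ at the first pivotal vertex $v$ in $B$. Every contour around $v$ contains an excursion from $\gamma$ to $\eta$. So (R2), (R3) and \eqref{eq:Dpos} give $\E[M_v\mid\sigma]\geq cn$, and
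\[
\mu_N(3B)\geq(cn-C\sqrt n)\,\PP(\cP\cap B\ne\emptyset)-N^{-3}.
\]
Sum this over $B$. The smaller boxes contain a pivotal vertex with probability at most $C\mu_N(U_{C/\sqrt N})\le CN^{-c}$. This proves the proposition.

\begin{proof}[Proof of \eqref{eq:flat}]
We may assume $\rho/r$ is large. Let $T$ be a segment of the top side that extends $c\rho$ beyond the boxes and stays at distance $c\rho$ from the corners. Apply Lemma~\ref{lem:mart} to the stopping set of $\Gamma$, with $g=-\beta\one_T$. Let $\cC$ be the mass of excursions from $T$ to $\Gamma$, so that $Q\le\beta^2\cC$. Since $\bar\phi\le0$ within distance $c\rho$ of $T$, Lemma~\ref{lem:border} and (R2) give $\E[Y\mid\sigma]\geq\beta(c\,\cC-C)$. Taking $\beta$ small, we get $\E[e^{c\cC};\cA]\le C$.

If $m\geq1$, then $\cC\geq c\log(\rho/r)-C$ by (R3). The proof of (R3) also gives $\cC\geq cm-C$, since each box met by $\Gamma$ forces energy $c$ within distance $Cr$ of itself. These bounds imply \eqref{eq:flat}.
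\end{proof}

\begin{proof}[Proof of \eqref{eq:corner}]
Let $o$ be the top left corner. Explore the interface from the opposite corner until it reaches $B(o,\rho)$, the first column or the top row. If the box is pivotal, it is reached first. We work on this event.

Let $\varsigma$ be the sign of the boundary condition. Let $\chi$ be the indicator of the parts of the top and left sides in $A(o;2\rho,cN)$. Apply Lemma~\ref{lem:mart} with $g=\beta\chi\varsigma$. Let $\cC=\sum_{x,k}\chi_xH(x,k)$, so that $0\le Q\le\beta^2\cC$. By (R2) and (R3), $\cC\geq c\log(N/\rho)-C$. If $h$ is the harmonic extension of $(1-\chi)\varsigma$, then $\bar\phi=a\bar g/\beta+ah$. Therefore
\[
Y=\frac a\beta Q+\beta\sum_{x,k}\chi_xH(x,k)\big(a\varsigma_xh_k-\varsigma_x\phi_k\big).
\]
An excursion that avoids $B(o,\rho)$ hits the positive side of the interface if it starts on the top, and the negative side if it starts on the left. So $\E[-\varsigma_x\phi_k\mid\sigma]\geq c$, except for pairs of mass $C$.

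Next, $\varsigma_xh_k\geq-\eps$ if $|x-k|\le c_\eps|x-o|$, and also if $C_\eps\rho\le|k-o|\le N/C_\eps$. By (R2) the other pairs have mass at most $C_\eps$. For small $\eps$ we obtain $\E[Y\mid\sigma]\geq\beta(c\,\cC-C)$. Taking $\beta$ small proves \eqref{eq:corner}.
\end{proof}

\section{The height gap at most scales}\label{sec:gap}

Fix a small $\eps>0$. Let $\psi$ be $\phi$ truncated to $[-1/\eps,1/\eps]$, so that $\|\phi_x-\psi_x\|_\sigma\le C\eps$ at border vertices. Let $L_0=\eps^{-2/\alpha}$. By (R1), discarding the walks that travel $L_0$ times their initial distance from a long path changes a harmonic average of $\psi$ by at most $C\eps$.

An \emph{arc system} at $(z,r)$ is a union of interface arcs whose distance from $z$ lies in $[r/2,r]$, with no endpoint and no closed loop inside $B(z,2L_0r)$. Let $\tau$ be the time at which the walk hits one of its sides. Given numbers $\ell_\pm$, put $\ell(x)=\ell_{\sigma_x}$. We call $z$ \emph{$r$-faulty} if some arc system at $(z,r)$ satisfies
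\[
\big|E_z\big[(\psi-\ell)(X_\tau);\ X[0,\tau]\subset B(z,L_0r)\big]\big|>C_0\eps ,
\]
where $C_0$ is a large universal constant.

\begin{proposition}\label{prop:gap}
There is a function $\kappa$, with $\kappa(\eps)\to0$ as $\eps\to0$, such that the following holds for every $p>0$. For all $j$ in a set of density one, there are $\ell_\pm(j)\in[-C,C]$ with $|\ell_+-\ell_--2\lambda|\le\kappa(\eps)$, for which the event that $B(0,2^j)$ contains a $2^j$-faulty vertex has size at most $p$.
\end{proposition}

The idea is as follows. Suppose two different average heights could occur along interfaces, at many scales. We could then attach both next to a typical point of harmonic measure. This would make a bounded harmonic function oscillate at too many scales. To control the attachment, we first show that four-arm points are rare.

\subsection{Four-arm points}

\begin{lemma}\label{lem:tight}
The event that more than $m$ clusters of $A(0;r/2,r)$ cross this annulus has size tending to $0$ as $m\to\infty$, uniformly in $r$.
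\end{lemma}
\begin{proof}
By (S1) we may work under $\PP_t$ with $t$ bounded. Each crossing of the annulus crosses one of four rectangles. So it suffices to treat the number $\mathcal N$ of positive clusters of a rectangle $T$, with sides of order $r$, that cross $T$ vertically. We claim that, for $i\geq2$,
\[
\PP(\mathcal N\geq i+2)\geq p\quad\Longrightarrow\quad\PP(\mathcal N=i+1)\geq c(p).
\]
Summing over $i$ then shows that $\PP(\mathcal N\geq m)<p$ for $m>4+1/c(p)$.

Let $\gamma$ be the leftmost crossing in the $i$-th cluster from the left, and $\gamma'$ the rightmost crossing in the second cluster from the right. Both consist of border vertices. With probability at least $p$, the path $\gamma$ is strictly to the left of $\gamma'$, and we work on this event. Let $\Omega$ be the part of the interior of $T$ between them. Its complement is a stopping set. If a positive path in $T$ joins $\gamma$ to $\gamma'$, then $\mathcal N=i+1$.

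Write the conditional mean in $\Omega$ as $u=h_0+h$, where $h_0$ comes from the values on $\gamma\cup\gamma'$ and $h$ from the top and bottom rows. We first bound $h$. Let $d_y=\operatorname{dist}(y,\Omega^c)$. The conditioning lowers the variance of $\phi_y$ by at most $\frac1{2\pi}\log(r/d_y)+C$. As in the proof of Lemma~\ref{lem:mart}, this gives $\E[e^{|u(y)|}(d_y/r)^{1/(4\pi)}]\le C$. With Lemma~\ref{lem:border} for $h_0$, we get $\E[h(y)^4d_y^2]\le Cr^2$. By the mean value inequality, $Z=\max_y|h(y)|d_y/r$ satisfies
\[
\E Z^4\le Cr^{-4}\sum_y\E[h(y)^4d_y^2]\le C .
\]
We now use Carleson's doubling argument. Suppose $|h(y)|=M\geq C'Z$ at a point $y$ in the middle half of the rows. Then $d_y\le rZ/M$. Since $h$ vanishes on $\gamma\cup\gamma'$, (R1) gives a point within $CrZ/M$ of $y$ where $|h|\geq2M$. For large $C'$ this can be repeated forever without approaching the top or bottom row, which is impossible. So $|h|\le C'Z$ in the middle half.

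Let $\chi$ be a cutoff supported there and equal to $1$ on the middle third of the rows. Extending $h$ by $0$, harmonicity gives $\cE(\chi h)=\sum_{\{x,y\}}h_xh_y(\chi_x-\chi_y)^2\le CZ^2$. On $\{Z\le C(p)\}$, the Cameron--Martin formula therefore lets us remove $h$ in the middle third, and the boundary values become nonnegative.

The excursions from $\gamma$ to $\gamma'$ in the middle third have mass at least $c$. Indeed, a walk started uniformly in a box of radius $cr$ to the left of $T$ makes such an excursion with probability at least $c$, and it visits each vertex $O(1)$ times on average. By Lemma~\ref{lem:border} and Markov's inequality, outside an event of probability $p/4$, half of this mass has $\phi_x\phi_y\geq c(p)$ at its endpoints. The coupling of Section~\ref{sec:shifts} now proves the claim.
\end{proof}

Call $z$ a \emph{$(\rho,r)$-four-arm point} if $A(z;\rho,r)$ is crossed by four paths of alternating signs. If $z$ is not such a point, at most one cluster of each sign crosses the annulus.

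\begin{lemma}\label{lem:thin}
For all $\theta,p>0$, all large $L$ and all $r\geq100L$, the following holds outside an event of size $p$. The $(r/L,r)$-four-arm points of $B(0,r/10)$ can be covered by boxes of radii $\rho_i\geq r/L$ with $\sum_i(\rho_i/r)^\alpha\le\theta$.
\end{lemma}
\begin{proof}
Let $\Psi$ be the number of negative clusters of $B(0,r/2)$ that meet its boundary. It is increasing in the field on $B(0,r/4)$. Let $E$ be the event that at most $m$ clusters of $A(0;r/4,r/2)$ cross that annulus. On $E$, changing the field in $B(0,r/4)$ changes $\Psi$ by at most $m$.

Suppose $b$ is $K$-regular at scale $\rho$, and four alternating paths join $B(b,\rho)$ to $\partial B(0,r/2)$. In $\phi-Kf_b$ the outer ends of the two negative paths are connected, and in $\phi+Kf_b$ they are separated. So $\Psi(\phi+Kf_b)\geq\Psi(\phi-Kf_b)+1$. By \eqref{eq:infl}, the expected number of such $b\in B(0,r/8)$ on $E$ is at most
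\[
C\sum_b\E[\Psi\,\cE(\phi,f_b);E]\le C\,\E[\Psi\,\cE(\phi,f);E]\le Cm .
\]
Here $f$ is a cutoff of bounded energy in $B(0,r/4)$ with $\sum_bf_b\le Cf$. The first inequality uses $\E[\Psi\,\cL\phi(w);E]\geq0$. The second uses that $\cE(\phi,f)$ is centered and independent of the field outside $B(0,r/4)$.

Apply Lemma~\ref{lem:scales} and (S1) at each point of a grid of mesh $r/L$, with $K$ a large constant. With probability $1-C/L$, every four-arm point lies in such a box $B(b,\rho)$ for some dyadic $\rho\in[100r/L,r/\sqrt L]$. On $E$, the sum of $(\rho/r)^\alpha$ over these boxes has mean at most $CmL^{-\alpha/2}$. Choose $m$ by Lemma~\ref{lem:tight}, and then take $L$ large.
\end{proof}

We use this lemma through (R1). Suppose a walk starts at distance at least $r/2$ from a union of long paths, and is stopped on coming within a given distance, at most $r/L$, of them. Then it stops in one of the covering boxes with probability at most $C\theta$.

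\subsection{Concentration of the height}

Let $L\geq10L_0$ be a power of $2$. We say there is a \emph{positive pattern} at $(z,\rho)$ if $B(z,2L\rho)$ has a negative cluster $S$ with the following properties.
\begin{itemize}
\item[(a)] $S$ meets $B(z,5\rho)$ and $\partial B(z,2L\rho)$, and contains every negative crossing of $A(z;2L_0\rho,L\rho)$.
\item[(b)] Some path from $z$ to $\partial B(z,2L\rho)$ stays at distance at least $\rho$ from $S$.
\end{itemize}
Its \emph{height} is $E_z[\psi(X_\tau);X[0,\tau]\subset B(z,L_0\rho)]$, where $\tau$ is the hitting time of $\bar S$. Negative patterns are defined by exchanging the signs.

\begin{lemma}\label{lem:conc}
Fix $\eps$, $L$ and $p$. For all $j$ in a set of density one there is $\ell_+\in[0,1/\eps]$ such that, with $\rho=2^j$, the following event has size at most $p$: some $z\in B(0,\rho)$ has a positive pattern whose height differs from $\ell_+$ by more than $C_1\eps$. Here $C_1$ is universal. The same holds for negative patterns.
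\end{lemma}
\begin{proof}
Divide $[0,1/\eps]$ into intervals of length $\eps$. If the conclusion fails at $j$, there are two intervals at distance at least $(C_1-2)\eps$, each of which contains the height of a pattern on an event of size at least $p\eps^2/2$. Call such $j$ \emph{split}. Suppose that, for arbitrarily large $m$, there are at least $\theta m$ split scales below $m$.

Take the zero-boundary GFF on $B(0,2^{m+1})$. Let $S$ be the union of the negative clusters of $B(0,2^m)$ that meet its boundary. Let $u$ be the harmonic extension of $\psi$ from $\bar S\cup\partial B(0,2^m)$, and let $G_S$ be the inverse of $\cL$ on the complement. The expected quadratic variation of the bounded martingale $u(X)$ is
\begin{equation}\label{eq:qv}
\sum_yG_S(0,y)\sum_{y'\sim y}(u(y)-u(y'))^2\le\eps^{-2}.
\end{equation}
We will show that the expectation of the left side is at least $cm$, which is a contradiction.

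Let $E$ be the event that $S$ avoids $B(0,2^{m-3})$ and contains a circuit around $0$ in $B(0,2^{m-1})$. By (S2) and \eqref{eq:cm}, $\PP(E)\geq c$. Steps 1 and 2 take place on $E$. Run the walk from $0$. Let $y_i$ be its first point at distance $2^i$ from $S$, and let $v$ be the point where it hits $\bar S$.

\emph{Step 1: the walk avoids events of small size at most scales.} Attach to each point of $2^i\Z^2$ a $C_22^i$-local event, and call the point marked if the event occurs. We claim that, for fixed $C_2$ and large $m$, the average over $i$ of the probability that the grid point nearest $y_i$ is marked is as small as we wish, provided the sizes are small enough.

Take $k$ large, and consider the marked points within $2^{i+3k}$ of $y_{i+2k}$. By (R1), the walk subsequently travels half this distance with probability at most $C2^{-\alpha k}$. If the marked points fit in a box of radius $2^{i+k+2}$, then $y_i$ is next to one of them with probability at most $C2^{-\alpha k}$. Otherwise, unless the walk travels far, one of them lies in $A(v;2^{i+k+1},2^{i+3k+1})$. By Lemma~\ref{lem:scales} and a union bound over $v$, this happens only for a small fraction of the scales. The claim follows.

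\emph{Step 2: finding two patterns.} Let $j$ be split, $\rho=2^j$ and $r=2^{10}L\rho$. Let $y$ be the first point of the walk at distance $r$ from $S$, and let $x\in S$ be nearest to $y$. Place two well-separated boxes of radius $10L\rho$ well inside $B(x,r/2)\cap B(y,r)$. Given $S$, the walk, and the field outside these boxes, the fields inside are independent GFFs. Their harmonic parts are tight, by Lemma~\ref{lem:border} and because $S$ is within distance $r$.

A pattern contains long paths of both signs. So (S1) and absolute continuity show that, with probability at least $c_2$, the boxes contain patterns at points $z_1,z_2$ with heights in the two intervals. The constant $c_2$ depends only on $\eps,L,p$.

Call $j$ \emph{successful} if, in addition, $y$ is not a $(2r,r')$-four-arm point, and all grid points of $B(y,3r')$ are $K$-regular at scale $\rho/100$. We choose the ratio $r'/r$ by Lemma~\ref{lem:thin}, applied through Step 1 around the first point of the walk at distance $r'$ from $S$. We then choose $K$ by (S1) and Step 1. With these choices, the expected number of successful scales is at least $\theta c_2m/2$.

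\emph{Step 3: attaching the patterns.} Let $j$ be successful, and let $S_1,S_2$ be the clusters of the two patterns. Let $P_-$ be a tree in $B(x,r/2)$ that joins $x$ to a point of each $S_i$ on $\partial B(z_i,2L\rho)$, from outside these two boxes. Let $P$ be a tree that joins $y$ to $z_1$ and $z_2$, ending along the paths in (b). Let $P_+$ be the union of $P$ and the part in $B(y,2r')$ of the walk up to $y$. The interior of $B(y,r)$ is free of $S$, and the walk so far is at distance at least $r$ from $x$. So the trees can be routed with $P_+$ at distance at least $\rho/2$ from $P_-\cup S\cup S_1\cup S_2$. Let $f$ be the shift for $P_\pm$ at scale $\rho/100$, and let $S',u'$ refer to $\phi+f$. We note three facts.
\begin{itemize}
\item By (S2), $S'$ contains $S\cup S_1\cup S_2$ and stays at distance $c\rho$ from $P_+$.
\item New negative vertices appear only in $B(y,2r)$, and the only negative cluster crossing $A(y;2r,r')$ belongs to $S$. So $S'=S$ outside $B(y,r')$, and the walk up to $y$ avoids $\bar S'$.
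\item By (a), $S'$ agrees with $S_i$ in $B(z_i,2L_0\rho)$. The field next to $S_i$ is unchanged there. So $u'(z_i)$ is within $C\eps$ of the height of the pattern, and $|u'(z_1)-u'(z_2)|\geq\eps$ if $C_1$ is large.
\end{itemize}
Thus $u'$ has energy at least $c$ in the $c\rho$-neighborhood of $P$, and on this neighborhood $G_{S'}(y,\cdot)\geq c$.

For a square $b$ of a grid of mesh $\rho$, let $T_{j,b}$ be the part of the sum \eqref{eq:qv} from points within $Cr$ of $b$ whose distance from $S$ lies in $[c\rho,Cr]$. For each $b$ there are boundedly many possible shifts $f$. The strong Markov property of the walk gives
\[
T_{j,b}(\phi+f)\geq c\,P_0(j\text{ is successful},\ y\in b,\ \text{the shift is }f).
\]
Regularity bounds $|\cE(\phi,f)|$, so \eqref{eq:cm} gives $\sum_b\E T_{j,b}\geq c\,\PP(j\text{ is successful})$. Each term of \eqref{eq:qv} appears in boundedly many $T_{j,b}$. Summing over $j$ gives the contradiction.
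\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}

Let $r=2^j$ and $\rho=r/(8L)$. Choose $L$ by Lemma~\ref{lem:thin}, applied to the $(2L_0\rho,L\rho)$-four-arm points of $B(0,2L_0r)$ with total $\theta=\eps^2$. Then take $\ell_\pm$ from Lemma~\ref{lem:conc} at scale $\rho$, with a size small enough for a union bound over this box. We can arrange that both conclusions hold outside an event of size $p$.

Given an arc system at $(z,r)$, stop the walk at its first point $y$ within $3\rho$ of the arcs. Except with probability $C\eps^2$, the walk has stayed in $B(z,L_0r/2)$ and $y$ is not a four-arm point. Suppose $y$ is on the positive side of the nearest arc. Then the cluster of its negative side is a positive pattern at $(y,\rho)$, and the path in (b) is supplied by the walk. Inside $B(y,L_0\rho)$, the walk hits the arc system exactly when it becomes adjacent to this cluster. The negative side is symmetric. Averaging over $y$ shows that $z$ is not faulty.

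It remains to identify $\ell_\pm$, and we may take $p$ as small as we like. Apply (S2) to two halves of a box separated by a narrow strip. With $\PP_0$-probability at least $c(\eps)$, there is an arc system at $(0,r)$ of which the walk in $B(0,L_0r)$ can reach only the positive side. Conditioning on $\sigma$ and using Lemma~\ref{lem:border}, we get $c\le\ell_+\le C$ for small $\eps$ and $p$. Likewise $c\le-\ell_-\le C$.

Suppose the claim on $\ell_+-\ell_-$ fails. Then we can let $\eps\to0$ and $j\to\infty$, with $p\to0$ arbitrarily fast, so that $\ell_+-\ell_-\to d\ne2\lambda$, where $d>0$. We adapt the martingale computation of \cite{SS09,SS13}.

Take the GFF on a square of side $L_0^2r$, with boundary values $\ell_+$ on the left half and $\ell_-$ on the right half. Map the square conformally to the upper half-plane so that the left half of the boundary goes to $(-\infty,0)$. Explore the interface from the preimage of $0$ until its image leaves the unit disc. Let $u$ be the conditional mean of the field given the values on both sides of this curve.

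If $p\to0$ fast enough, then with probability tending to one no vertex at distance at least $10L_0r$ from the boundary is faulty. Start the walk at a point whose image is a fixed $\zeta$ with $|\zeta|>10$. The probability that it first comes within $r$ of the curve at a point within $10L_0r$ of the tip tends to $0$, by (R1). The same holds with the boundary in place of the tip. Indeed, the place where the walk first approaches the boundary is independent of the field, so \eqref{eq:half} keeps the curve away from it. With Lemma~\ref{lem:border}, we conclude that
\[
u-\ell_--(\ell_+-\ell_-)\,\omega\to0\quad\text{in }L^2
\]
at the starting point. Here $\omega$ is the harmonic measure of the positive boundary together with the positive side of the curve.

Let $g(\zeta)=\zeta+2s/\zeta+O(\zeta^{-2})$ map the slit half-plane onto the half-plane, and let $W$ be the image of the tip. Both $s$ and $W$ are bounded, and we pass to a subsequence along which $(g,W)$ converges in law. In the limit $\E s>0$, by \eqref{eq:half} at the preimages of $\pm1/2$. By the invariance principle and (R1), discrete harmonic measures and Green's functions converge to their continuum versions. The mean of $u$ is the mean of the field, and its variance is the expected decrease of the Green's function. Hence
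\[
\E\arg(g(\zeta)-W)=\arg\zeta,\qquad
\frac{d^2}{\pi^2}\operatorname{Var}\arg(g(\zeta)-W)=\frac1{2\pi}\,\E\log\frac{|g'(\zeta)|\operatorname{Im}\zeta}{\operatorname{Im}g(\zeta)} .
\]
Now $\log(g(\zeta)-W)=\log\zeta-W/\zeta+(2s-W^2/2)/\zeta^2+O(\zeta^{-3})$. The first identity gives $\E W=0$ and $\E W^2=4\E s$. The second, as $\zeta\to i\infty$, gives $d^2\,\E W^2/\pi^2=2\E s/\pi$. So $d^2=\pi/2=(2\lambda)^2$, a contradiction. \qed

\section{Asymptotics of the flux}\label{sec:lln}

In this section we prove Proposition~\ref{prop:residual}. Let $f$ be smooth and supported in a compact set $\mathcal K\subset\mathcal R$, and let $t>0$ be small. We claim that for large $N$, outside a $\sigma$-measurable event of probability $N^{-c(t)}$,
\begin{equation}\label{eq:lln}
\|M_v\|_\sigma\le Cn\ \text{ for all }v\in\cP,\qquad
\Big\|M_v-\frac{n}{2\lambda}f(v)\Big\|_\sigma\le Ctn\ \text{ for all }v\in\cP\cap N\mathcal K,
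\end{equation}
where $C$ does not depend on $t$ or $\mathcal K$. We also claim that $\max_{v\in\cP}|M_v|$ has $L^2$ norm at most $Cn^2$.

\begin{proof}[Proof of Proposition~\ref{prop:residual}]
Apply Lemma~\ref{lem:flux} to each $\xi_v$. The terms $G_v$ contribute $O(n^{-1/2})$, and the exceptional event contributes $o(1)$. Under either assumption on $\xi$, every set $U$ satisfies
\[
\E\sum_{v\in\cP\cap U}\|\xi_v\|_\sigma\le C\,\PP(\cP\cap U\ne\emptyset)+C\mu_N(U)/n .
\]
Let $N\mathcal K$ contain $V\setminus U_r$. By \eqref{eq:lln}, Proposition~\ref{prop:apriori} and the Cauchy--Schwarz inequality given $\sigma$, the expectation in the proposition has absolute value at most $Ct+Cr^c+o(1)$. Let $t$ and $r$ tend to $0$. A general continuous $f$ is handled by approximation, again using Proposition~\ref{prop:apriori}.
\end{proof}

\subsection{An exponential inequality}

Let $\chi$ be a smooth cutoff with compact support in $\mathcal R$, equal to $1$ near $\mathcal K$. Give the pair $(x,k)\in\gamma\times\eta$ the \emph{conductance} $\chi_xH(x,k)$, and let $\cC$ be the total conductance. Let $\Omega_\Gamma$ be the Jordan domain above the polygonal curve $\Gamma$. Take $v\in\Gamma$ and a deterministic function $0\le\beta\le3\chi$. Let $\mathcal D_v(\beta)$ be the least Dirichlet integral of a function on $\Omega_\Gamma$ that equals $\beta$ on $\gamma$ and $0$ on the part of $\Gamma$ up to $v$. Define
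\[
\Sigma_v(\beta)=\sum_{x\in\gamma,\,k\in\eta}H(x,k)\Big(\beta_x\,\E[D(k)\mid\sigma]-\tfrac12\beta_x^2\Big).
\]
We claim that
\begin{equation}\label{eq:exp}
\E\big[e^{\Sigma_v(\beta)};\,v\in\cP\ \big|\ \Gamma\big]\le C(\chi)\exp\big(\tfrac12\cE(\beta)-\tfrac12\mathcal D_v(\beta)\big).
\end{equation}
To see this, condition on the field on and below $\Gamma$. Apply Lemma~\ref{lem:mart} above $\Gamma$, with $g=\beta\one_\gamma$ and the stopping set $\cI$. On $\{v\in\cP\}$ we have $Y=\sum\beta_xH(x,k)D(k)$. We compute $Q$ in the graph of edges lying in $\overline{\Omega_\Gamma}$.

Excursions from $\gamma$ end in $\gamma\cup\eta\cup\{v\}\cup\partial V$. So \eqref{eq:dtn} and (R2) give $\cE(g^F)\le\sum H(x,k)\beta_x^2+\cE(\beta)+C$. Next, cut each face into two triangles, using the diagonal steps of $\Gamma$ if it has any. The piecewise linear interpolation of $\bar g$ has Dirichlet integral at most $\cE(\bar g)$. So $\cE(\bar g)\geq\mathcal D_v(\beta)$, and \eqref{eq:exp} follows.

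Taking $\beta=c_1\chi$ and using \eqref{eq:Dpos}, we get $\E[e^{c\cC};v\in\cP]\le C(\chi)$. So with probability $1-N^{-1}$,
\begin{equation}\label{eq:Cbound}
\cC\le Cn\quad\text{for all }v\in\cP .
\end{equation}
This gives the first bound in \eqref{eq:lln}. The $L^2$ bound follows too, since $|M_v|\le C(\cC+1)\max|\phi|$.

\subsection{Good blocks}

Let $R$ be a power of $2$, large depending on $t$. For $v\in\cP\cap N\mathcal K$, define the \emph{blocks} $A_i=A(v;R^i,R^{i+1})$. Choose $I=n/\log R-O(1)$, the same for all $v$, so that $\chi=1$ on $B(v,R^{I+5})$. Let $\theta=\theta(t,R)$ be small and $i_0=i_0(t,R)$ large. A block $A_i$ is \emph{good} if $i_0\le i\le I$ and the following hold.
\begin{itemize}
\item[(G1)] The pairs with $x\in A_{i-2}\cup\dots\cup A_{i+2}$ have conductance at most $t^{-2}\log R$.
\item[(G2)] $\|D(y)-2\lambda\|_\sigma\le t^2$ for all $y\in O\cap(A_{i-1}\cup A_i\cup A_{i+1})$ that lie above $\Gamma$ at distance at least $\theta R^i$ from $\Gamma\cup\cI$.
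\end{itemize}

\begin{lemma}\label{lem:good}
With probability $1-2N^{-1}$, for every $v\in\cP\cap N\mathcal K$, all but $Ct^2I$ of the blocks $A_0,\dots,A_I$ are good. In a good block,
\begin{equation}\label{eq:block}
\sum_{x\in\gamma\cap A_i}\Big\|\sum_{k\in\eta}H(x,k)(D(k)-2\lambda)\Big\|_\sigma\le Ct^2\sum_{x\in\gamma\cap A_i,\,k\in\eta}H(x,k)+C .
\end{equation}
The same holds with the roles of $\gamma$ and $\eta$ exchanged.
\end{lemma}
\begin{proof}
We first prove \eqref{eq:block}, which fixes $\theta$. By (R2), the excursions from $A_i$ that leave $A_{i-1}\cup A_i\cup A_{i+1}$ have mass at most $C$. Stop an excursion from $x$ at the first point $y$ from which the walk ends on $\eta$ with probability at least $1-t^2$. Given that the excursion ends on $\eta$, the average of $D$ at its endpoint is within $Ct^2$ of $D(y)$ in the norm $\|\cdot\|_\sigma$. By (G2), it suffices to show that if $y$ lies in these three blocks, then its distance $d$ from $\Gamma\cup\cI$ is at least $\theta R^i$.

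From the point preceding $y$, the walk fails to end on $\eta$ with probability at least $t^2$. If $d<\theta R^i$, then (R1) gives an excursion from $\gamma$ to $\eta$ through $y$ with diameter at most $C_t(d+1)$. For $C_t(d+1)<s\le R^{i-1}/4$, the contour $\partial B(y,s)$ separates this excursion from $v$, so it also contains an excursion from $\gamma$ to $\eta$. For small $\theta$ and large $i_0$, (R3) now contradicts (G1). The proof with $\gamma$ and $\eta$ exchanged is the same.

By \eqref{eq:Cbound}, (G1) fails for at most $Ct^2I$ blocks. For (G2), take $\eps$ with $\eps+\kappa(\eps)$ much smaller than $t^2$. Let $2^j=\theta'R^i$, with $\theta'$ a small constant. Let $E_i$ be the event that $A_{i-2}\cup\dots\cup A_{i+2}$ contains a $2^j$-faulty vertex. Suppose $j$ belongs to the set in Proposition~\ref{prop:gap}, and $\PP(E_i\mid\sigma)\le\eps^4$.

A walk from above hits $\Gamma$ when it hits the positive side of the interface that bounds the bottom negative cluster. Run the walk from $y$ until it is within $2^j$ of that interface. It leaves the five blocks first with probability at most $CR^{-\alpha}$. Hence $\|u_\Gamma(y)-\ell_+(j)\|_\sigma\le C\eps+CR^{-\alpha}$. The interfaces along $\eta$ and $\eta'$ give the same bound for $u_\cI(y)-\ell_-(j)$. So (G2) holds.

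Finally, take $p$ small in Proposition~\ref{prop:gap}. All but $o(I)$ of the scales $j$ belong to its set. By Lemma~\ref{lem:scales}, with probability $1-N^{-10}$, at most $\eps^4t^2I$ of the corresponding $E_i$ occur, for every $v$. Markov's inequality shows that, with probability $1-N^{-1}$, at most $2t^2I$ of them have $\PP(E_i\mid\sigma)>\eps^4$, for every $v$.
\end{proof}

\subsection{The conductance}

Let $J\subset\{0,\dots,I\}$ contain $0$ and $I$, with $|J|\le Ct^2I$. For $t'=\pm t$, set $\beta_0=\sqrt{2\pi(1+t')}$. We define $\beta=\beta_{v,J}$ as follows. It equals $c_1\chi$ on the blocks indexed by $J$ and outside $A_0\cup\dots\cup A_I$. It equals $\beta_0$ on the blocks that are neither in $J$ nor adjacent to $J$. On the other blocks it is interpolated linearly in $\log|x-v|$. Then $\cE(\beta)\le CI$ for large $N$. We claim that for every $\Gamma$,
\begin{equation}\label{eq:makarov}
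\sum_{v\in\Gamma\cap N\mathcal K}\exp\big(-\tfrac12\mathcal D_v(\beta_{v,J})\big)\le N^{-t'+Ct^2}.
\end{equation}
This is a form of Makarov's theorem that harmonic measure has dimension one \cite{Mak}, which was applied to GFF level sets in \cite{DL}. We first show how it finishes the proof.

\begin{proof}[Proof of \eqref{eq:lln}]
There are at most $2^{I+1}$ sets $J$, and $I\le t^2n$ for large $R$. By \eqref{eq:exp}, \eqref{eq:makarov} and Markov's inequality, with probability $1-N^{-t^2}$,
\[
\Sigma_v(\beta_{v,J})\le(-t'+Ct^2)\,n\qquad\text{for all }v\in\cP\cap N\mathcal K,\text{ all }J,\text{ and }t'=\pm t.
\]
Let $J$ index the blocks that are not good or are adjacent to one that is not good. Let $\cC_1$ be the conductance of the pairs with $x$ in a block $A_i$, $i\le I$, $i\notin J$, and let $\cC_2=\cC-\cC_1$. By concavity, for small $t$ and $\beta\in[c_1,\beta_0]$,
\[
2\lambda\beta-\tfrac12\beta^2\geq2\lambda\beta_0-\tfrac12\beta_0^2=\pi\big(\sqrt{1+t'}-1-t'\big)\geq-\tfrac\pi2t'-Ct^2 .
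\]
Use \eqref{eq:block} on the blocks outside $J$, and \eqref{eq:Dpos} elsewhere. With \eqref{eq:Cbound}, we obtain
\[
t'\Big(n-\frac\pi2\cC_1\Big)+\frac{c_1^2}2\,\cC_2\le Ct^2n\qquad\text{for }t'=\pm t .
\]
Therefore $\cC_2\le Ct^2n$ and $|\cC_1-2n/\pi|\le Ctn$.

By (R2), the pairs whose endpoints are separated by a whole block have mass at most $CI$. So the pairs with $k\in N\mathcal K$ outside the good blocks have mass at most $Ct^2n$. On the good blocks, (G1) lets us replace $f(k)$ by $f(v)$ at a total cost bounded in $N$. Applying \eqref{eq:block} with $\gamma$ and $\eta$ exchanged gives
\[
\Big\|M_v-2\lambda\cdot\frac{2n}\pi f(v)\Big\|_\sigma\le Ctn .
\]
Since $4\lambda/\pi=1/(2\lambda)$, this is \eqref{eq:lln}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:makarov}]
We use Makarov's bound on integral means \cite{Mak}, \cite[Chapter 8]{Pom}. There is a universal $C$ such that every conformal map $F$ of the unit disc satisfies, for $|b|\le1$,
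\begin{equation}\label{eq:means}
\int_0^{2\pi}|F'(re^{i\vartheta})/F'(0)|^{b}\,d\vartheta\le C(1-r)^{-Cb^2}.
\end{equation}
We apply it block by block, in the spirit of \cite{CJ}.

Call $i$ \emph{clean} if $\beta=\beta_0$ on $A_{i-1}\cup A_i\cup A_{i+1}$. This depends only on $J$, and all but $Ct^2I$ indices are clean. Map the strip $\mathbb R\times(0,1)$ conformally onto $\Omega_\Gamma$, with its ends going to $v$ and to a point of the top side. For each clean $i$, choose an interval of the midline whose image crosses $A_i$ and stays in it. Let $l_i$ be its length, so that its hyperbolic length is $\pi l_i$. By Koebe's theorem, $l_i\geq c\log R\geq1$.

By the Beurling estimate, all but a fraction $CR^{-1/2}$ of the vertical segments through this interval have both ends mapped into $A_{i-1}\cup A_i\cup A_{i+1}$. At the ends of such a segment the boundary values are $0$ and $\beta_0$. Hence
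\begin{equation}\label{eq:energy}
\tfrac12\mathcal D_v(\beta)\geq(1-CR^{-1/2})(1+t')\sum_{i\text{ clean}}\pi l_i .
\end{equation}

Take nested grids of squares with sides $R^i$, and let $P$ be a square of side $R^i$ that meets $\Gamma$. Consider points $z,z'\in\Omega_\Gamma$ within distances $2R^i$ and $R^{i+1}$ of $P$, whose distances from $\partial\Omega_\Gamma$ are at least $R^i/\log^2R$ and $R^{i+1}/\log^2R$ respectively. Let $s(P)$ be the least hyperbolic distance between such points, capped at $3\log R$. If $v\in P$ and $i$ is clean, then $s(P)\le\pi l_i$. Indeed, by Koebe's theorem, a crossing of $A_i$ with hyperbolic length at most $3\log R$ contains such points.

We claim that for the squares $P$ inside one square of side $R^{i+1}$,
\begin{equation}\label{eq:children}
\sum_Pe^{-(1+t')s(P)}\le R^{-t'+Ct^2}.
\end{equation}
The squares with $s(P)=3\log R$ contribute at most $R^{-1/2}$. For the others, at a bounded hyperbolic cost we may take $z'$ from a fixed set of $C\log^4R$ points. Fix $z'$, and let $F$ map the disc onto $\Omega_\Gamma$ with $F(0)=z'$. If $s(P)\in[s,s+1]$ and $z=F(\zeta)$, then $1-|\zeta|\asymp e^{-s}$ and $|F'(\zeta)/F'(0)|=e^sR^{-1}(\log R)^{O(1)}$. A hyperbolic unit ball contains such points $\zeta$ for boundedly many $P$. So by \eqref{eq:means} with $b=-t'$, the number $m(s)$ of these squares satisfies
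\[
m(s)\,e^{-s}\,(e^s/R)^{-t'}\le(\log R)^Ce^{Ct^2s}.
\]
Summing over $s\le3\log R$ and over $z'$ proves \eqref{eq:children} for large $R$.

Since $s(P)\le3\log R$, \eqref{eq:energy} gives $\frac12\mathcal D_v(\beta)\geq(1+t')\sum_{i\text{ clean}}s(P_i)-t^2n$, where $P_i$ is the square of side $R^i$ containing $v$. Now sum over $v$ one level at a time. At a clean level use \eqref{eq:children}, and at any other level use the trivial bound $R^2$. This gives \eqref{eq:makarov}.
\end{proof}

\end{document}
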